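\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\XX}{\mathcal X}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks

\title{Optimal kernel conditions for bilinear rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20, 42B25}

\begin{document}

\begin{abstract}
Let $\LL_\Om$ be the bilinear singular integral given by a function $\Om$ of mean zero on $\Sp^{2n-1}$. Let $1<p_1,p_2<\infty$, $1/p=1/p_1+1/p_2>1$, and let $q=p/(2p-1)$ be the critical exponent. We prove that $\LL_\Om$ and its maximal truncation map $L^{p_1}\times L^{p_2}$ into $L^p$ if $\Om$ lies in the Lorentz space $L^{q,p}$, and into $L^{p,\infty}$ if $\Om\in L^{q,\infty}$. We derive this from a weak-type estimate in which exactly one input lies in $L^1$. That estimate holds in every dimension and for every degree of multilinearity, and it answers a question of Honz\'ik. In each case the size condition on $\Om$ is optimal.
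\end{abstract}

\maketitle

\section{Introduction}

In the linear theory of homogeneous singular integrals, the natural size condition on the kernel is $L\log L$ on the sphere. It gives the $L^p$ bounds of Calder\'on and Zygmund \cite{CZ}, the weak type $(1,1)$ theorem of Seeger \cite{Se}, and the extension of the latter to maximal truncations by Lai \cite{Lai}. We look for the conditions that take its place in the bilinear theory.

Let $m\ge2$ and $n\ge1$. Let $\Om\in L^1(\Sp^{mn-1})$ have mean zero with respect to the normalized surface measure $\sigma$, and put $K(\vec y)=\Om(\vec y/|\vec y|)|\vec y|^{-mn}$. We write
\[
\LL_\Om^\ep(\vec f)(x):=\int_{|\vec y|>\ep}K(\vec y)\prod_{i=1}^mf_i(x-y_i)\,d\vec y,\qquad x\in\R^n,
\]
and set $\LL_\Om:=\lim_{\ep\to0}\LL^\ep_\Om$ on Schwartz functions and $\LL^*_\Om(\vec f):=\sup_{\ep>0}|\LL^\ep_\Om(\vec f)|$. Throughout, $1/p=1/p_1+\dots+1/p_m$.

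The bilinear operator goes back to Coifman and Meyer \cite{CM}. The estimate
\begin{equation}\label{basic}
\|\LL_\Om\|_{L^{p_1}\times L^{p_2}\to L^p}\lesssim\|\Om\|_{L^q(\Sp^{2n-1})}
\end{equation}
was proved for $q=\infty$ by Grafakos, He, and Honz\'ik \cite{GHH}, and for $q>4/3$ at $p_1=p_2=2$ by Grafakos, He, and Slav\'ikov\'a \cite{GHS}. He and Park extended both results.

\begin{known}[\cite{HP}]\label{A}
If $1<p_1,p_2\le\infty$, $p<\infty$, and $q>\max(4/3,\,p/(2p-1))$, then \eqref{basic} holds.
\end{known}

Dosidis and Slav\'ikov\'a then removed the threshold $4/3$.

\begin{known}[\cite{DS}]\label{B}
Let $1<p_1,p_2<\infty$ and $q>1$. Then \eqref{basic} holds for all $\Om\in L^q$ of mean zero if and only if $1/p+1/q<2$.
\end{known}

Park \cite{Pa} obtained the corresponding bounds for $\LL_\Om^*$. For $p\ge1$, the work of Dosidis, Park, and Slav\'ikov\'a \cite{DPS} and of Dan and Xue \cite{DX} led to the following theorem of Cen, which is sharp among Orlicz conditions.

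\begin{known}[{\cite[Theorem 1.1]{Cen}}]\label{C}
If $1<p_1,\dots,p_m\le\infty$ and $1\le p<\infty$, then
$\|\LL^*_\Om\|_{L^{p_1}\times\dots\times L^{p_m}\to L^p}\lesssim\|\Om\|_{L\log L}$.
\end{known}

Two questions remain. The first concerns $p<1$. Theorem \ref{B} shows that $q=p/(2p-1)$ is critical, but it gives no positive result at that exponent. The second concerns inputs in $L^1$. Honz\'ik \cite{Ho} showed that the weak-type estimate can fail for bounded $\Om$ when two of the $p_i$ equal $1$, and asked what happens when exactly one does. Cen \cite[Theorem 1.8]{Cen} proved the estimate for $n=1$, assuming $\Om\in L^\infty$ if $p<1$ and $\Om\in L\log L$ if $p=1$, and left the case $n\ge2$ open.

We answer both questions. In the next two theorems the inputs belong to $L^1\cap L^\infty$, and the constants depend only on $m$, $n$ and the exponents.

\begin{theorem}\label{main}
Let $m=2$, $1<p_1,p_2<\infty$, $p<1$, and $q=p/(2p-1)$. If $p\le r\le\infty$ and $\Om\in L^{q,r}(\Sp^{2n-1})$ has mean zero, then
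\[
\|\LL^*_\Om(f_1,f_2)\|_{L^{p,r}(\R^n)}\lesssim\|\Om\|_{L^{q,r}}\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}}.
\]
In particular, $\LL_\Om$ and $\LL_\Om^*$ map $L^{p_1}\times L^{p_2}$ into $L^p$ when $\Om\in L^{q,p}$.
\end{theorem}

The space $L^{q,p}$ contains $L^{\wt q}$ for every $\wt q>q$. Thus Theorem \ref{main} strengthens Theorems \ref{A} and \ref{B} at every point with $p<1$. In contrast with Theorem \ref{C}, no logarithm is needed.

\begin{theorem}\label{weak}
Let $m\ge2$, $n\ge1$, $p_1=1$, and $1<p_2,\dots,p_m\le\infty$. Define $q$ by $q'=\min(p_2,\dots,p_m)$. Put $X=L^q(\Sp^{mn-1})$ if $q>1$, and $X=L\log L(\Sp^{mn-1})$ if $q=1$. If $\Om\in X$ has mean zero, then
\[
\|\LL^*_\Om(\vec f)\|_{L^{p,\infty}(\R^n)}\lesssim\|\Om\|_X\prod_{i=1}^m\|f_i\|_{L^{p_i}}.
\]
\end{theorem}

By the next result, no weaker condition on the distribution function of $\Om$ suffices. Both sides of the inequalities may be infinite.

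\begin{theorem}\label{sharp}
Let $\phi\ge0$ be nonincreasing and integrable on $(0,1)$. There is an odd function $\Om$ on $\Sp^{mn-1}$ such that $|\Om|$ is equimeasurable with $\phi$ and the following hold.
\begin{enumerate}
\item[(i)] For the exponents of Theorem \ref{main},
$\|\LL_\Om\|_{L^{p_1}\times L^{p_2}\to L^{p,r}}\gtrsim\|\phi\|_{L^{q,r}}$.
\item[(ii)] For the exponents of Theorem \ref{weak}, ordered so that $p_2=q'$,
$\|\LL_\Om\|_{L^{p_1}\times\dots\times L^{p_m}\to L^{p,\infty}}\gtrsim\|\phi\|_{L^q}$.
\end{enumerate}
\end{theorem}

When $q=1$ in Theorem \ref{weak}, the space $L\log L$ is the optimal Orlicz space by \cite[Corollary 1.4]{Cen}. Figure \ref{fig} shows the resulting picture for $m=2$. We do not treat the analogue of Theorem \ref{main} for $m\ge3$.

\begin{figure}[h]
\begin{tikzpicture}[scale=1.15]
\fill[gray!20] (0,0)--(4,0)--(0,4)--cycle;
\fill[green!12] (4,0)--(4,4)--(0,4)--cycle;
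\draw[<->] (0,4.6) node[left]{\tiny$1/p_2$}--(0,0)--(4.8,0) node[below]{\tiny$1/p_1$};
\draw (4,0)--(0,4);
\draw[very thick] (4,0)--(4,4)--(0,4);
\node[align=center,font=\scriptsize] at (1.2,1.2) {$L\log L$\\Theorem \ref{C}};
\node[align=center,font=\scriptsize] at (2.8,2.8) {$L^{q,p}$\\Theorem \ref{main}};
\node[right,align=center,font=\scriptsize] at (4,2) {$L^{p_2'}$\\Theorem \ref{weak}};
\node[above,font=\scriptsize] at (2,4) {$L^{p_1'}$};
\fill (4,0) circle (.06) node[below]{\tiny$L\log L$};
\fill (0,4) circle (.06) node[left]{\tiny$L\log L$};
\filldraw[fill=white] (4,4) circle (.06) node[right]{\tiny fails \cite{Ho}};
\filldraw[fill=white] (0,0) circle (.06);
\end{tikzpicture}
\caption{The optimal condition on $\Om$. The estimate is of weak type on the thick edges and of strong type elsewhere.}\label{fig}
\end{figure}

The central point is a Calder\'on--Zygmund estimate that decays in the distance from the bad cubes and requires only the critical norm of $\Om$ (Proposition \ref{key}). We take the Mellin transform of the kernel in the ratio of two radial variables. By homogeneity, this reduces the multilinear problem to a linear inequality for oscillatory averages along rays, uniform in the Mellin parameter (Lemma \ref{ray}).

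Several ingredients come from earlier work. The conic multipliers and rectangles in Lemma \ref{ray} are those of Seeger \cite{Se}. A logarithmic Fourier expansion also underlies Cen's one-dimensional argument \cite{Cen}. Localized norms, and interpolation of a decaying bound with a trivial one, are used as in \cite{CCDO}. The Rademacher--Menshov treatment of maximal truncations follows \cite{KL,Lai}. The examples in Theorem \ref{sharp} concentrate near the diagonal, like those in \cite{GHHP,DS}. Apart from standard facts, the proofs rely only on Theorem \ref{C}. When all $p_i$ are finite, and in particular for Theorem \ref{main}, the earlier result of \cite{Pa} can be used in its place.

Section \ref{s2} collects the tools. In Section \ref{s3} we reduce Theorem \ref{main} to Theorem \ref{weak}, which is proved in Sections \ref{s4} and \ref{s5}. The examples are in Section \ref{s6}.

\medskip
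\textit{Notation.} We write $A\lesssim B$ for $A\le CB$ with a harmless constant $C$. The side length of a cube $Q$ is $\ell(Q)$, and $\langle f\rangle_E$ is the average of $f$ over $E$. The decreasing rearrangement of $f$ is $f^*$, and $\wh f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. The sphere $\Sp^0$ carries counting measure.

\section{Preliminaries}\label{s2}

\subsection{Maximal inequalities}
Let $\MM$ be the uncentered Hardy--Littlewood maximal operator over cubes. Fix a Schwartz function $\Phi$ on $\R^n$ with $\wh\Phi(\xi)=1$ for $|\xi|\le1$ and $\wh\Phi(\xi)=0$ for $|\xi|\ge2$. Put $\Phi_\lambda=\lambda^n\Phi(\lambda\,\cdot)$ and $S_\lambda f=\Phi_\lambda*f$. We use the standard bounds
\begin{equation}\label{moll}
|S_\lambda f|+\lambda^{-1}|\nabla S_\lambda f|\lesssim\MM f,\qquad|f-S_\lambda f|\lesssim\lambda^{-1}\MM(|\nabla f|).
\end{equation}

For a rectangle $R$ centered at the origin, of any orientation, let $\MM_Rf(x)=\sup_{t>0}\langle|f|\rangle_{x+tR}$. A linear change of variables shows that $\MM_R$ is of weak type $(1,1)$, uniformly in $R$.

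\begin{lemma}\label{kolm}
Let $\gamma>0$. For any such rectangles $R_1,\dots,R_N$, nonnegative $F_1,\dots,F_N\in L^2$, and any set $U$ of finite measure,
\[
\int_U\Big(\sum_\nu\MM_{R_\nu}(F_\nu^2)\Big)^{1/2}\lesssim_\gamma N^\gamma|U|^{1/2}\Big(\sum_\nu\|F_\nu\|_2^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Choose $1/2<\vartheta<1$ with $(1-\vartheta)/(2\vartheta)\le\gamma$. By Kolmogorov's inequality,
\[
\int_U\Big(\sum_\nu\MM_{R_\nu}(F_\nu^2)\Big)^{\vartheta}\lesssim|U|^{1-\vartheta}\sum_\nu\|F_\nu\|_2^{2\vartheta}\le(N|U|)^{1-\vartheta}\Big(\sum_\nu\|F_\nu\|_2^2\Big)^\vartheta.
\]
Now apply H\"older's inequality on $U$.
\end{proof}

\subsection{Interpolation}
We need the following form of the Marcinkiewicz theorem \cite[Section 5.3]{BL}. Suppose that a linear map sends $L^{q_i}$ to $L^{t_i,\infty}$ with norm $M_i$ for $i=0,1$, where $q_0\ne q_1$, $t_0\ne t_1$, and all exponents lie in $(0,\infty)$. Then, for $0<\vartheta<1$ and $0<r\le\infty$, it sends $L^{q,r}$ to $L^{t,r}$ with norm $\lesssim M_0^{1-\vartheta}M_1^\vartheta$. Here $1/q=(1-\vartheta)/q_0+\vartheta/q_1$ and $1/t=(1-\vartheta)/t_0+\vartheta/t_1$.

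The next fact is also known; we give the short proof.

\begin{lemma}\label{pnorm}
If $0<p<1$ and $p\le r\le\infty$, then $\|\sum_kF_k\|_{L^{p,r}}^p\lesssim\sum_k\|F_k\|_{L^{p,r}}^p$.
\end{lemma}

\begin{proof}
Let $d_F(t)=|\{|F|>t\}|$, so that $\|F\|_{L^{p,r}}^p\sim\|t^pd_F(t)\|_{L^{r/p}(dt/t)}$. The quantity
\[
D_F(t):=\int\min(|F|/t,1)\,dx=\int_0^1d_F(ut)\,du\ge d_F(t)
\]
is countably subadditive in $F$. By Minkowski's inequality and $\int_0^1u^{-p}du<\infty$, the norms of $t^pD_F$ and $t^pd_F$ in $L^{r/p}(dt/t)$ are comparable. The claim follows since $r/p\ge1$.
\end{proof}

\subsection{Truncations}
If $\Om\in L\log L$, polar coordinates show that $K\chi_{\{|\vec y|>\ep\}}\in L^1+L^\infty$. Hence, for $f_i\in L^1\cap L^\infty$, the integral $\LL^\ep_\Om(\vec f)(x)$ converges absolutely, with a bound independent of $x$, and is continuous in $\ep$. Theorem \ref{C} extends to such inputs by approximation and Fatou's lemma.

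From now on $\ep=\ep(x)$ is a positive measurable function with finitely many values, and $\LL_\Om^\ep(\vec f)(x)$ means $\LL^{\ep(x)}_\Om(\vec f)(x)$. By monotone convergence, it suffices to prove Theorems \ref{main} and \ref{weak} for these multilinear operators, uniformly in $\ep$.

\section{Proof of Theorem \ref{main}: Reduction}\label{s3}

In this section we assume Theorem \ref{weak}. First let $|f_i|\le\chi_{E_i}$ with $|E_i|<\infty$. For every $1<\wt q<\infty$, Theorem \ref{weak} shows that the linear map
\[
\Om\longmapsto\LL^\ep_{\Om-\int\Om\,d\sigma}(f_1,f_2)
\]
sends $L^{\wt q}$ to $L^{\wt p,\infty}$, where $1/\wt p=2-1/\wt q$, with norm $\lesssim|E_1||E_2|^{1-1/\wt q}$. Interpolate between two values of $\wt q$ on either side of $q$. Then do the same with $f_1$ and $f_2$ interchanged. For $\Om$ of mean zero this gives
\begin{equation}\label{restr}
\|\LL^\ep_\Om(f_1,f_2)\|_{L^{p,r}}\lesssim\|\Om\|_{L^{q,r}}\min\big(|E_1||E_2|^{1/q'},\,|E_1|^{1/q'}|E_2|\big).
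\end{equation}

For general $f_i$, let $f_{i,k}$ be the restriction of $f_i$ to $\{f_i^*(2^{k+1})<|f_i|\le f_i^*(2^k)\}$, a set of measure at most $2^{k+1}$. The numbers $\alpha_{i,k}=2^{k/p_i}f_i^*(2^k)$ satisfy $\|(\alpha_{i,k})_k\|_{\ell^{p_i}}\sim\|f_i\|_{p_i}$. Since $1/q'=1/p_1+1/p_2-1$, we have
\[
\min\big(2^{k+l/q'},2^{k/q'+l}\big)=2^{k/p_1+l/p_2}\min\big(2^{(k-l)/p_1'},2^{(l-k)/p_2'}\big).
\]
Put $c=\min(1/p_1',1/p_2')>0$. By Lemma \ref{pnorm}, \eqref{restr}, and H\"older's inequality for each fixed value of $k-l$,
\[
\|\LL^\ep_\Om(f_1,f_2)\|^p_{L^{p,r}}\lesssim\|\Om\|^p_{L^{q,r}}\sum_{k,l}2^{-cp|k-l|}\alpha_{1,k}^p\alpha_{2,l}^p\lesssim\|\Om\|^p_{L^{q,r}}\|f_1\|_{p_1}^p\|f_2\|_{p_2}^p .
\]
This proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{weak}}\label{s4}

We begin with the forms that arise from the bad functions. Let $H$ be homogeneous of degree $-mn$ on $(\R^n)^m$, with restriction $\Theta$ to the unit sphere. No cancellation of $\Theta$ is assumed. Fix a smooth $\varphi\ge0$, compactly supported in $(1/2,2)$, with $\sum_{a\in\Z}\varphi(2^{-a}t)=1$ for $t>0$. For $\vec a\in\Z^m$ and $j\in\Z$, put
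\[
H_{\vec a}(\vec u)=H(\vec u)\prod_{i=1}^m\varphi(2^{-a_i}|u_i|),\qquad H_j=\sum_{\max_ia_i=j}H_{\vec a}.
\]
Let $T_j(\vec g)(y)=\int H_j(\vec u)\prod_ig_i(y-u_i)\,d\vec u$, and define $T_{\vec a}$ in the same way. On the support of $H_j$ we have $2^{j-1}<\max_i|u_i|<2^{j+1}$. Hence
\begin{equation}\label{Hj}
\|H_j\|_{L^q(\R^{mn})}\lesssim2^{-jmn/q'}\|\Theta\|_q,\qquad1\le q\le\infty.
\end{equation}

Let $\QQ$ be a finite family of disjoint dyadic cubes with $\sum_Q|Q|\le1$. Let $b_Q$ be supported in $Q$, with $\int b_Q=0$ and $\|b_Q\|_1\le|Q|$. Let $J:\R^n\to\Z$ be measurable. For an integer $s\ge0$, define $j(Q)$ by $2^{j(Q)}=2^s\ell(Q)$, and set
\[
\Lambda_s(\Theta;\vec g):=\sum_{Q\in\QQ}\int b_Q(y)\,T_{j(Q)}\big(g_1,\dots,g_{m-1},g_m\chi_{\{J\le j(Q)\}}\big)(y)\,dy.
\]
We measure the functions $g_i$ by
\[
[g]_\rho:=\sup_{Q\in\QQ}\ \sup_{y\in Q}\ \sup_{t\ge\ell(Q)}\langle|g|^\rho\rangle_{B(y,t)}^{1/\rho},\qquad\|g\|_{Y^\rho}:=\max([g]_\rho,\|g\|_\rho),
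\]
with $[g]_\infty=\|g\|_{Y^\infty}=\|g\|_\infty$.

Let $Q^\sharp$ be the concentric triple of the dyadic ancestor of $Q$ of side $2^{j(Q)+1}$. For $y\in Q$, the value $T_{j(Q)}(\vec g)(y)$ depends only on the restrictions of the $g_i$ to $Q^\sharp$. By \eqref{Hj} and H\"older's inequality, for $1\le q\le\infty$,
\begin{equation}\label{triv}
|T_{j(Q)}(\vec g)(y)|\lesssim\|\Theta\|_q\prod_i\langle|g_i|^{q'}\rangle_{Q^\sharp}^{1/q'}\lesssim\|\Theta\|_q\prod_i[g_i]_{q'}.
\end{equation}
The same bound therefore holds for $|\Lambda_s|$. Our main estimate improves it by a decaying factor.

\begin{proposition}\label{key}
For $1<q<\infty$ there is $\delta>0$, depending only on $m,n,q$, such that
\[
|\Lambda_s(\Theta;\vec g)|\lesssim2^{-\delta s}\|\Theta\|_q\prod_{i=1}^m\|g_i\|_{Y^{q'}}.
\]
\end{proposition}

We postpone the proof to Section \ref{s5}, and first put the estimate into the form in which it is used.

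\begin{lemma}\label{sum}
Let $1\le q<\infty$, and let $X$ be as in Theorem \ref{weak}. Suppose that $|g_m|\le1$ and $\|g_m\|_1\le1$. For each $i<m$, suppose that $[g_i]_{q'}\le1$ and that $\|g_i\|_{t_i}\le1$ for some $t_i\in[q',\infty]$. Then $\sum_{s\ge0}|\Lambda_s(\Theta;\vec g)|\lesssim\|\Theta\|_X$.
\end{lemma}

\begin{proof}
Let $q>1$, $\gamma=\delta/(2m)$, and $V=\{\MM g_m>2^{-\gamma s}\}$, so that $|V|\lesssim2^{\gamma s}$. If $Q^\sharp\not\subset V$, then $\langle|g_m|^{q'}\rangle_{Q^\sharp}\le2^{-\gamma s}$. By \eqref{triv}, these cubes contribute $O(2^{-\gamma s/q'}\|\Theta\|_q)$.

For the other cubes we may replace $g_i$ by $g_i\chi_V$, and $\|g_i\chi_V\|_{Y^{q'}}\lesssim2^{\gamma s}$ by H\"older's inequality. By Proposition \ref{key}, they contribute $O(2^{-\delta s/2}\|\Theta\|_q)$. Thus, for some $c>0$,
\begin{equation}\label{dec}
|\Lambda_s(\Theta;\vec g)|\lesssim2^{-cs}\|\Theta\|_q.
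\end{equation}

If $q=1$, all the $g_i$ are bounded by $1$, so \eqref{dec} is available with $q=2$. Normalize $\|\Theta\|_{L\log L}=1$. Apply \eqref{dec} to the part of $\Theta$ where $|\Theta|\le2^{cs/2}$, and apply \eqref{triv} with $q=1$ to the rest. This gives
\[
\sum_s|\Lambda_s|\lesssim\sum_s2^{-cs/2}+\sum_s\int_{|\Theta|>2^{cs/2}}|\Theta|\,d\sigma\lesssim1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Let $E$ be a subset of $\{|\LL^\ep_\Om(\vec f)|>\alpha\}$ of finite positive measure. We must show that $\alpha|E|^{1/p}\lesssim\|\Om\|_X\prod_i\|f_i\|_{p_i}$. By dilation and homogeneity we may assume that $|E|=\|\Om\|_X=\|f_i\|_{p_i}=1$.

Put $F=\sum_{p_i<\infty}|f_i|^{p_i}$ and $U=\{\MM F>C_0\}$, where $C_0$ is so large that $|U|\le1/2$. Choosing a suitable sign on $E\setminus U$, we see that it is enough to prove
\begin{equation}\label{goal}
\Big|\int\LL^\ep_\Om(\vec f)\,h\Big|\lesssim1\qquad\text{whenever }|h|\le\chi_{E\setminus U}.
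\end{equation}

Decompose $U$ into dyadic Whitney cubes $Q$, so that $\ell(Q)\le\operatorname{dist}(Q,U^c)\lesssim\ell(Q)$. Then $\langle F\rangle_{B(y,t)}\lesssim1$ whenever $y\in Q$ and $t\ge\ell(Q)$. Write
\[
f_i=f_i^0+\sum_Qb_{i,Q},\qquad b_{i,Q}=(f_i-\langle f_i\rangle_Q)\chi_Q.
\]
We have $\|f_i^0\|_\infty\lesssim1$, $\|f_i^0\|_{p_i}\le1$, and $\|b_{i,Q}\|_1\lesssim|Q|$. Moreover,
\begin{equation}\label{tele}
\LL^\ep_\Om(\vec f)=\LL^\ep_\Om(f_1^0,\dots,f_m^0)+\sum_{i=1}^m\LL^\ep_\Om\Big(f_1^0,\dots,f_{i-1}^0,\sum_Qb_{i,Q},f_{i+1},\dots,f_m\Big).
\end{equation}
The first term satisfies \eqref{goal} by Theorem \ref{C} with the exponents $\max(p_i,m)$.

Fix $i$ and write $b_Q=b_{i,Q}$. By absolute convergence we may assume that there are finitely many cubes. Denote the other $m-1$ inputs of the $i$th term by $g_1,\dots,g_{m-1}$, and put $g_m=h$. None of these is $f_1$. Up to constants, they therefore satisfy the hypotheses of Lemma \ref{sum}, and
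\begin{equation}\label{off}
\MM(|g_l|^{q'})(x)^{1/q'}\lesssim1\qquad(x\notin U,\ l<m).
\end{equation}
For $q=1$, this is to be read as $\|g_l\|_\infty\lesssim1$.

Let $y$ be the variable of $b_Q$, and write the variable of $g_l$ as $y-u_l$ for $1\le l\le m$. The argument of $K$ becomes $\Psi\vec u$, where $\Psi$ is the invertible linear map whose components are $-u_m$ and $u_l-u_m$, $l<m$, in a suitable order. Put $H=K\circ\Psi$, so that $\|\Theta\|_X\lesssim1$. The pairing of the $i$th term with $h$ equals
\begin{equation}\label{bad}
\sum_Q\sum_j\int b_Q(y)\int H_j(\vec u)\,\chi_{\{|\Psi\vec u|>\ep(y-u_m)\}}\prod_{l=1}^mg_l(y-u_l)\,d\vec u\,dy.
\end{equation}
Since $g_m$ vanishes on $U$, only terms with $2^j\ge\ell(Q)$ occur.

On the support of $H_j$ we have $|\Psi\vec u|\sim2^j$. So there are an integer-valued function $J$ and a constant $j_0$ with the following property. Writing $x=y-u_m$, the characteristic function in \eqref{bad} equals $1$ if $j\ge J(x)$, and equals $0$ if $j<J(x)-j_0$. The part of \eqref{bad} where $j\ge J(x)$ is exactly $\sum_s\Lambda_s(\Theta;\vec g)$, which is $O(1)$ by Lemma \ref{sum}.

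The remaining part is at most
\[
\sum_Q\sum_j\int|b_Q|\;T_j^+\Big(|g_1|,\dots,|g_{m-1}|,|h|\big(\chi_{\{J-j_0\le j\}}-\chi_{\{J\le j\}}\big)\Big),
\]
where $T_j^+$ is formed with $|H|$. Split $|b_Q|=\wt b_Q+\langle|b_Q|\rangle_Q\chi_Q$. The functions $\wt b_Q$ have mean zero, so they contribute $O(1)$ by two more applications of Lemma \ref{sum}. The sum of the functions $\langle|b_Q|\rangle_Q\chi_Q$ is bounded. Returning to the original variables, we bound its contribution by a constant times
\[
\int|h(x)|\sum_{j=J(x)-j_0}^{J(x)-1}\int_{|\vec y|\sim2^j}|K(\vec y)|\prod_{l<m}|g_l(x-y_{\pi(l)})|\,d\vec y\,dx,
\]
where $\pi$ enumerates the positions other than $i$. By H\"older's inequality and \eqref{off}, each inner integral is $O(\|\Om\|_q)$. This proves \eqref{goal}.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{s5}

For $a\in\Z$, $\tau\in\R$, $y\in\R^n$, and $\theta\in\Sp^{n-1}$, consider the average along a ray
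\[
X_{a,\tau}g(y,\theta):=\int_0^\infty g(y-2^at\theta)\,t^{i\tau}\varphi(t)\,\frac{dt}t.
\]
Let $\eta=2^{-L}$ with an integer $L\ge4$, and let $w\ge0$ satisfy $\int_\R w\le1$. We define
\[
\XX_ag(y):=\Big(\int_\R\big\|X_{a,\tau}(g-S_{\eta^{-8}2^{-a}}g)(y,\cdot)\big\|^2_{L^2(\Sp^{n-1})}w(\tau)\,d\tau\Big)^{1/2}.
\]

\begin{lemma}\label{ray}
Consider finitely many disjoint cubes $Q$ with union $U$, and integers $a(Q)$ such that $\ell(Q)\le\eta^42^{a(Q)}$. Then, with a constant independent of $\eta$ and $w$,
\[
\sum_Q|Q|\sup_{y\in Q}\XX_{a(Q)}g(y)\lesssim\eta^{1/4}|U|^{1/2}\|g\|_2.
\]
\end{lemma}

We deduce the proposition first and prove the lemma afterwards.

\begin{proof}[Proof of Proposition \ref{key}]
\emph{Step 1. Reduction to $q=2$.} Suppose that this case is known, and let $q\neq2$. By dominated convergence we may take $\Theta$ and the $g_i$ to be simple functions with $\|\Theta\|_q\le1$ and $\|g_i\|_{Y^{q'}}\le1$. Put $q_1=1$ if $q<2$, and $q_1=\infty$ if $q>2$. Let $\beta(z)=(1-z)/2+z/q_1$, and evaluate $\Lambda_s$ at
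\[
|\Theta|^{q\beta(z)}\sgn\Theta,\qquad|g_i|^{q'(1-\beta(z))}\sgn g_i.
\]
Note that $\||g|^t\|_{Y^\rho}=\|g\|^t_{Y^{t\rho}}$. The resulting analytic function is thus $O(2^{-\delta s})$ on $\operatorname{Re}z=0$, and it is $O(1)$ on $\operatorname{Re}z=1$ by \eqref{triv}. The three lines lemma gives the claim for $q$.

From now on $q=2$ and $\|\Theta\|_2=\|g_i\|_{Y^2}=1$. By \eqref{triv} we may assume that $s\ge40$. Put $L=\lfloor s/10\rfloor$ and $\eta=2^{-L}$.

\emph{Step 2. The function $J$.} The triples of dyadic cubes fall into $3^n$ classes, within each of which any two cubes are nested or disjoint \cite{LN}. We may assume that all the $Q^\sharp$ belong to one class. Let $\mathcal R$ be the set of these cubes, and write $j(R)=j(Q)$ if $R=Q^\sharp$. Define
\[
k_Q=\#\{R\in\mathcal R:R\supseteq Q^\sharp\},\qquad k(x)=\#\{R\in\mathcal R:x\in R,\ j(R)\ge J(x)\}.
\]
For $x\in Q^\sharp$, we have $J(x)\le j(Q)$ if and only if $k(x)\ge k_Q$.

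Let $N=2^{(n+1)s}$. The cubes with $k_Q>N$ lie in $\{\sum_R\chi_R>N\}$. This set has measure $O(2^{-s})$, because $\sum_R|R|\lesssim2^{ns}$. By \eqref{triv} these cubes contribute $O(2^{-s})$, and we discard them. We then replace $k$ by $\min(k,N)$. The term of $\Lambda_s$ indexed by $Q$ is now $\int b_QT_{j(Q)}(g_1^Q,\dots,g_m^Q)$, where
\[
g_i^Q=g_i\quad(i<m),\qquad g_m^Q=g_m\chi_{\{k\ge k_Q\}}.
\]
In particular, $[g_i^Q]_2\le1$ for all $i$.

\emph{Step 3. Small radii and low frequencies.} Let $y\in Q$ and $j=j(Q)$. The sum of the kernels $H_{\vec a}$ with $\max a_i=j$ and $\min a_i<j-L$ is dominated by $|H_j|\sum_i\chi_{\{|u_i|\le\eta2^j\}}$. Since $\eta2^j\ge\ell(Q)$, the Cauchy--Schwarz inequality and \eqref{Hj} show that it contributes $O(\eta^{n/2})$.

There remain at most $(L+1)^m$ choices of the differences $j(Q)-a_i\in\{0,\dots,L\}$. Fix one of them. Then $\vec a=\vec a(Q)$ satisfies $\ell(Q)\le\eta^92^{a_i}$ for every $i$. Write $S^{(i)}=S_{\eta^{-8}2^{-a_i}}$.

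If $t\ge\ell(Q)$ and $\lambda\ge1/t$, then
\[
\int_{B(y,t)}|S_\lambda g|^2\lesssim\int|\Phi_\lambda(z)|\int_{B(y,t+|z|)}|g|^2\,dz\lesssim t^n[g]_2^2,
\]
and the same holds for $\lambda^{-1}\nabla S_\lambda g$. Hence the averages over $B(y,2^{a_i+1})$ of
\begin{equation}\label{avg}
|g_i^Q|^2,\qquad|S^{(i)}g_i^Q|^2,\qquad|\eta^82^{a_i}\nabla S^{(i)}g_i^Q|^2
\end{equation}
are $O(1)$. Together with \eqref{Hj}, this shows that the gradient of $T_{\vec a}(S^{(1)}g_1^Q,\dots,S^{(m)}g_m^Q)$ is $O(\eta^{-9}2^{-j})$ on $Q$. As $\int b_Q=0$ and $\ell(Q)\le\eta^{10}2^j$, these terms contribute $O(\eta)$.

By telescoping, what is left of $T_{\vec a}(g_1^Q,\dots,g_m^Q)(y)$ is the sum over $i$ of
\[
I_i(y):=T_{\vec a}\big(S^{(1)}g_1^Q,\dots,S^{(i-1)}g^Q_{i-1},\ g_i^Q-S^{(i)}g_i^Q,\ g^Q_{i+1},\dots,g_m^Q\big)(y).
\]

\emph{Step 4. The Mellin transform.} Fix $i$. Write $u=u_i$, let $v\in\R^{(m-1)n}$ collect the other variables, and put $g=g_i^Q-S^{(i)}g_i^Q$. Then
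\[
I_i(y)=\iint H(u,v)\,\varphi(2^{-a_i}|u|)\,g(y-u)\,P(v)\,du\,dv,
\]
where $P$ is the product of the remaining functions and their cutoffs. On the support of $P$ we have $|v|\gtrsim2^{a_l}$ for all $l\ne i$. So \eqref{avg} gives
\begin{equation}\label{P}
\int|P(v)|^2|v|^{-(m-1)n}dv\lesssim1.
\end{equation}

In polar coordinates $u=t\theta$, $v=t'\theta'$, homogeneity gives
\[
H(u,v)\,du\,dv=\kappa(t/t',\theta,\theta')\,\frac{dt}t\frac{dt'}{t'}\,d\theta\,d\theta',\qquad\kappa(\varrho,\theta,\theta'):=\varrho^nH(\varrho\theta,\theta').
\]
Furthermore,
\[
\iiint|\kappa|^2\frac{d\varrho}\varrho\,d\theta\,d\theta'=\iint|u|^n|H(u,\theta')|^2du\,d\theta'\le\iint|(u,\theta')|^{mn}|H(u,\theta')|^2du\,d\theta'.
\]
The last integral is a constant multiple of $\|\Theta\|_2^2$. Indeed, $|\vec u|^{mn}|H|^2$ is homogeneous of degree $-mn$, and one may compute its integral over $\{1<|v|<2\}$ in two ways.

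By Plancherel's theorem in $\log\varrho$, we can therefore write $\kappa=\int_\R\wt\kappa(\tau,\theta,\theta')\varrho^{i\tau}d\tau$ in the $L^2$ sense, and
\[
w(\tau):=c\iint|\wt\kappa(\tau,\theta,\theta')|^2d\theta\,d\theta'
\]
has integral at most $1$ for a suitable constant $c>0$. The function $w$ depends only on $H$ and $i$, and not on $Q$, $y$, or the scale. With $\wt P(\tau,\theta')=\int_0^\infty P(t'\theta')(t')^{-i\tau}dt'/t'$, Parseval's formula yields
\[
I_i(y)=\iiint\wt\kappa(\tau,\theta,\theta')\,2^{ia_i\tau}X_{a_i,\tau}g(y,\theta)\,\wt P(\tau,\theta')\,d\theta\,d\theta'\,d\tau.
\]
By \eqref{P} and Plancherel's theorem, $\|\wt P\|_2\lesssim1$. The Cauchy--Schwarz inequality, first in $(\theta,\theta')$ and then in $\tau$, gives
\begin{equation}\label{lin}
|I_i(y)|\lesssim\XX_{a_i}g_i^Q(y),\qquad y\in Q.
\end{equation}

\emph{Step 5. Summation.} For $i<m$, Lemma \ref{ray} and \eqref{lin} give $\sum_Q|Q|\sup_Q|I_i|\lesssim\eta^{1/4}$.

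Let $i=m$. The set of integers $\{k_Q,\dots,N\}$ is a disjoint union of blocks $\Delta=\Z\cap(2^d(e-1),2^de]$, with at most one block for each $d\in\{0,\dots,(n+1)s\}$. Fix $d$, and let $\QQ_\Delta$ consist of the cubes whose decomposition contains $\Delta$. For this $d$, the families $\QQ_\Delta$ are disjoint, and so are the sets $\{k\in\Delta\}$. By Lemma \ref{ray},
\begin{align*}
\sum_\Delta\sum_{Q\in\QQ_\Delta}|Q|\sup_Q\XX_{a_m}(g_m\chi_{\{k\in\Delta\}})
&\lesssim\eta^{1/4}\sum_\Delta\Big(\sum_{Q\in\QQ_\Delta}|Q|\Big)^{1/2}\|g_m\chi_{\{k\in\Delta\}}\|_2\\
&\le\eta^{1/4}.
\end{align*}
Since $\XX_a$ is sublinear, summing in $d$ gives $\sum_Q|Q|\sup_Q|I_m|\lesssim s\eta^{1/4}$. Altogether $|\Lambda_s|\lesssim s^{m+1}2^{-s/40}$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ray}]
Both sides are continuous in $g\in L^2$, so we may assume that $\wh g\in C_c^\infty(\R^n\setminus\{0\})$. All functions to be differentiated below are then smooth.

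Put $\zeta=\eta^4$. Choose a maximal $\zeta$-separated set $\{e_\nu\}$ in $\Sp^{n-1}$, which has $O(\zeta^{1-n})$ elements. Partition the sphere into sets $C_\nu$ with $|\theta-e_\nu|\le\zeta$ on $C_\nu$. Define
\[
A_0=\eta^{-8},\qquad A_1=\max(A_0,\eta|\tau|),\qquad A_2=\max(A_0,\eta^{-2}|\tau|).
\]
For given $a$ and $\tau$, split $g-S_{A_02^{-a}}g=g^{\rm lo}+g^{\rm mid}+g^{\rm hi}$, where
\begin{gather*}
g^{\rm lo}=(S_{A_12^{-a}}-S_{A_02^{-a}})g,\qquad g^{\rm mid}=(S_{A_22^{-a}}-S_{A_12^{-a}})g,\\
g^{\rm hi}=g-S_{A_22^{-a}}g.
\end{gather*}

\emph{The low and high parts.} The function $g^{\rm lo}$ vanishes unless $A_1=\eta|\tau|>A_0$. In that case, integrating $t^{i\tau-1}$ by parts and using \eqref{moll} gives
\[
|X_{a,\tau}g^{\rm lo}(y,\theta)|\lesssim\eta\int_{1/2}^2\MM g(y-2^at\theta)\,dt.
\]

Let $P_\nu$ be the Fourier projection onto $\{\xi:|e_\nu\cdot\xi|\le\eta|\xi|\}$. Define $G_\nu$ by $\wh{G_\nu}=(g-P_\nu g)^\wedge/(ie_\nu\cdot\xi)$. Then
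\[
g=P_\nu g+e_\nu\cdot\nabla G_\nu,\qquad\|\nabla G_\nu\|_2\le\eta^{-1}\|g\|_2.
\]
Put $G=G_\nu-S_{A_22^{-a}}G_\nu$. By \eqref{moll}, both $|\nabla G|$ and $A_22^{-a}|G|$ are $O(\MM(|\nabla G_\nu|))$. For $\theta\in C_\nu$, write
\[
g^{\rm hi}=(P_\nu g-S_{A_22^{-a}}P_\nu g)+(e_\nu-\theta)\cdot\nabla G+\theta\cdot\nabla G.
\]
Along the ray, the last term equals $-2^{-a}\partial_t[G(y-2^at\theta)]$. We integrate it by parts, and use $(1+|\tau|)/A_2\le2\eta^2$ and $|e_\nu-\theta|\le\eta^2$. Combining this with the bound for $g^{\rm lo}$, we obtain
\begin{equation}\label{F}
|X_{a,\tau}(g^{\rm lo}+g^{\rm hi})(y,\theta)|\lesssim\int_{1/2}^2F_\nu(y-2^at\theta)\,dt,\qquad\theta\in C_\nu,
\end{equation}
where
\[
F_\nu:=\eta\MM g+\MM(P_\nu g)+\eta^2\MM(|\nabla G_\nu|)
\]
depends on neither $a$ nor $\tau$.

For each $\xi\ne0$, there are $O(\eta\zeta^{1-n})$ indices $\nu$ with $|e_\nu\cdot\xi|\le\eta|\xi|$, and none if $n=1$. Plancherel's theorem therefore gives
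\begin{equation}\label{Fsum}
\zeta^{n-1}\sum_\nu\|F_\nu\|_2^2\lesssim\eta\|g\|_2^2.
\end{equation}

Let $R_\nu$ be a rectangle centered at the origin, of length $1$ in the direction $e_\nu$ and of length $\zeta$ in the other directions. Let $y,y'\in Q$ and $a=a(Q)$. Since $\ell(Q)\le\zeta2^a$, the points $y-2^at\theta$ with $\theta\in C_\nu$ and $1/2\le t\le2$ lie in $y'+C2^aR_\nu$. By \eqref{F} and the Cauchy--Schwarz inequality,
\[
\|X_{a,\tau}(g^{\rm lo}+g^{\rm hi})(y,\cdot)\|_{L^2(\Sp^{n-1})}^2\lesssim\zeta^{n-1}\sum_\nu\MM_{R_\nu}(F_\nu^2)(y').
\]
Integrate against $w$, take the square root and the supremum in $y$, and integrate in $y'\in Q$. There are $O(\eta^{-4n})$ rectangles. By Lemma \ref{kolm} with $\gamma=1/(16n)$ and by \eqref{Fsum}, these two parts contribute $O(\eta^{1/4}|U|^{1/2}\|g\|_2)$.

\emph{The middle part.} Fix $\tau$. We may assume that $|\tau|>\eta^{-6}$, since otherwise $g^{\rm mid}=0$. The spectrum of $g^{\rm mid}=g_a^{\rm mid}$ lies in $\{\eta|\tau|\le2^a|\xi|\le2\eta^{-2}|\tau|\}$. Hence $\sum_a\|g_a^{\rm mid}\|_2^2\lesssim L\|g\|_2^2$. We claim that, for each $a$,
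\begin{equation}\label{single}
\sum_{Q:\,a(Q)=a}|Q|\sup_{y\in Q}\|X_{a,\tau}g_a^{\rm mid}(y,\cdot)\|^2_{L^2(\Sp^{n-1})}\lesssim\eta\|g_a^{\rm mid}\|_2^2.
\end{equation}
Granting this, sum in $a$, integrate against $w$, and apply the Cauchy--Schwarz inequality in $Q$. The middle part then contributes $O((L\eta)^{1/2}|U|^{1/2}\|g\|_2)$, which suffices.

To prove \eqref{single}, rescale so that $a=0$, and write $f=g_0^{\rm mid}$. Decompose $\varphi=\sum_k\varphi_k$, where $\varphi_k$ is smooth and supported in $I_k=[(k-1)\zeta,(k+1)\zeta]\subset[1/4,4]$, with $|\varphi_k|+\zeta|\varphi_k'|\lesssim1$. Put $u_{\nu k}=k\zeta e_\nu$, and let $P_{\nu k}$ be the Fourier projection onto $\{\xi:|\tau-u_{\nu k}\cdot\xi|\le\eta|\tau|\}$. Dividing by the symbol $i(\tau-u_{\nu k}\cdot\xi)$, we obtain
\[
f=P_{\nu k}f+(i\tau-u_{\nu k}\cdot\nabla)G_{\nu k},
\]
where
\[
\|G_{\nu k}\|_2\le(\eta|\tau|)^{-1}\|f\|_2\le\eta^5\|f\|_2,\qquad\|\nabla G_{\nu k}\|_2\le2\eta^{-3}\|f\|_2.
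\]

For $t\in I_k$ and $\theta\in C_\nu$ we have $|t\theta-u_{\nu k}|\lesssim\zeta$. Also,
\[
t\partial_t\big[t^{i\tau}G_{\nu k}(y-t\theta)\big]=t^{i\tau}\big(i\tau G_{\nu k}-t\theta\cdot\nabla G_{\nu k}\big)(y-t\theta).
\]
An integration by parts thus gives
\[
\Big|\int f(y-t\theta)\,t^{i\tau}\varphi_k(t)\frac{dt}t\Big|\lesssim\int_{I_k}F_{\nu k}(y-t\theta)\,dt,
\]
with $F_{\nu k}:=|P_{\nu k}f|+\zeta|\nabla G_{\nu k}|+\zeta^{-1}|G_{\nu k}|$. The last two terms have $L^2$ norm $O(\eta\|f\|_2)$.

For fixed $\xi$ and $\nu$, the condition $|\tau-k\zeta e_\nu\cdot\xi|\le\eta|\tau|$ confines $k\zeta$ to an interval of length $O(\eta)$. So it holds for $O(\eta/\zeta)$ values of $k$, and
\[
\zeta^n\sum_{\nu,k}\|F_{\nu k}\|_2^2\lesssim\eta\|f\|_2^2.
\]
Finally, for $y,y'\in Q$, the Cauchy--Schwarz inequality and $\ell(Q)\le\zeta$ give
\[
\|X_{0,\tau}f(y,\cdot)\|_{L^2(\Sp^{n-1})}^2\lesssim\sum_{\nu,k}\int_{B(y'-u_{\nu k},C\zeta)}F_{\nu k}^2.
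\]
Taking the supremum in $y$ and integrating in $y'$ over the disjoint cubes, we obtain \eqref{single}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s6}

For $\theta=(\theta_1,\dots,\theta_m)\in\Sp^{mn-1}$, let
\[
d(\theta)=\sigma\{\theta':|\theta_1'-\theta_2'|<|\theta_1-\theta_2|\}.
\]
The function $d$ is even and uniformly distributed on $(0,1)$, and $d(\theta)\lesssim|\theta_1-\theta_2|^n$. Fix a unit vector $e\in\R^n$, and put
\[
\Om(\theta)=\phi(d(\theta))\sgn(e\cdot\theta_1).
\]
Then $\Om$ is odd and $|\Om|$ is equimeasurable with $\phi$. We extend $\phi$ by zero to $[1,\infty)$.

Let the $f_i\ge0$ be smooth and supported in $B(0,1)$. Let $x$ lie in $\Gamma=\{x:|x|\ge4,\ e\cdot x\ge|x|/2\}$. For $z_i\in B(0,1)$, the direction $\theta$ of $(x-z_1,\dots,x-z_m)$ satisfies $e\cdot\theta_1>0$ and $|\theta_1-\theta_2|\lesssim|z_1-z_2|/|x|$. As $\phi$ is nonincreasing,
\begin{equation}\label{low}
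\LL_\Om(\vec f)(x)\gtrsim|x|^{-mn}\int\phi\big(C_1|z_1-z_2|^n|x|^{-n}\big)\prod_{i=1}^mf_i(z_i)\,d\vec z.
\end{equation}
Put $C_2=\max(2^nC_1,4^n)$ and $\Gamma_k=\{x\in\Gamma:2^k\le|x|^n/C_2<2^{k+1}\}$. Then $|\Gamma_k|\sim2^k$ for $k\ge0$.

For (i), fix nonzero $f_1$ and $f_2$. By \eqref{low}, $\LL_\Om(f_1,f_2)\gtrsim2^{-2k}\phi(2^{-k})$ on $\Gamma_k$. Since $1/p-2=-1/q$,
\[
\|\LL_\Om(f_1,f_2)\|_{L^{p,r}}\gtrsim\big\|\big(2^{-k/q}\phi(2^{-k})\big)_{k\ge1}\big\|_{\ell^r}\sim\|\phi\|_{L^{q,r}}.
\]

For (ii), fix nonzero $f_3,\dots,f_m$, and use \eqref{low} on $\Gamma_0$. This gives
\[
\|\LL_\Om(\vec f)\|_{L^{p,\infty}}\gtrsim\iint\phi(|z_1-z_2|^n)f_1(z_1)f_2(z_2)\,dz_1\,dz_2.
\]
Let $f_1$ run through an approximate identity, and then take the supremum over $\|f_2\|_{q'}\le1$. The right side becomes $\|\phi(|\cdot|^n)\|_{L^q(B(0,1))}\sim\|\phi\|_{L^q}$. \qed

\end{document}
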